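\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OP}{\mathbf P}
\newcommand{\OS}{\mathbf S}
\newcommand{\T}{\mathbf T}
\newcommand{\size}{\mathrm{size}}
\newcommand{\hgt}{\mathrm{height}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dem}{\noindent{\bf Proof : }}
\newcommand{\findem}{\hfill$\square$\medskip}
\newcommand{\mb}{\medskip\noindent}

\title{A Coifman--Rubio de Francia--Semmes theorem for non smooth bilinear multipliers on $\R$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the bilinear multipliers $m(\xi_1-\xi_2)$, which share the modulation symmetry of the bilinear Hilbert transform. We prove that they are bounded in the local $L^2$ range if $m$ has bounded $s$-variation uniformly on the dyadic blocks, for some $s<2$. This is false for $s=2$. We also solve an endpoint problem. A step function with $N$ arbitrary jumps has multiplier norm $O(\sqrt N)$, with no logarithmic loss. It follows that uniform approximability by $n$-step functions at a decreasing rate $e_n$ implies boundedness if and only if $\sum_n e_n/\sqrt n<\infty$.
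\end{abstract}

\tableofcontents

\bigskip

We begin with the linear theory. The \emph{dyadic blocks} are the intervals $\Delta=\pm[2^k,2^{k+1})$, $k\in\Z$. For $s\geq1$ put
$$\|m\|_{V_s(\Delta)}:=\sup_\Delta|m|+\sup_{\substack{t_0<\dots<t_n\\ t_k\in\Delta}}\Big(\sum_k|m(t_{k+1})-m(t_k)|^s\Big)^{1/s}.$$
R. Coifman, J.L. Rubio de Francia and S. Semmes \cite{CRS} proved that the condition $\sup_\Delta\|m\|_{V_s(\Delta)}<\infty$ makes $m$ a Fourier multiplier of $L^p(\R)$ for $1<p<\infty$, $|\frac1p-\frac12|<\frac1s$. The case $s=1$ is the theorem of Marcinkiewicz. Their proof rests on the Littlewood-Paley inequality for arbitrary intervals \cite{RF}, which shows that a step function with $N$ jumps in each block has multiplier norm $O(\sqrt N)$.

\mb We turn to the bilinear setting. With $\widehat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$, let
$$T_m(f_1,f_2)(x):=\int_{\R^2}e^{2\pi ix(\xi_1+\xi_2)}\widehat{f_1}(\xi_1)\widehat{f_2}(\xi_2)\,m(\xi_1-\xi_2)\,d\xi,$$
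and let $\Lambda_m(f_1,f_2,f_3):=\int T_m(f_1,f_2)f_3$. The symbol $m=\mathrm{sign}$ gives the bilinear Hilbert transform, whose boundedness is due to M. Lacey and C. Thiele \cite{LT}. By averaging, their theorem covers symbols of bounded variation on the whole line. For a step function with $N$ jumps it gives the bound $O(N)$. Symbols of Mihlin type were treated in \cite{GN,MTT}, and symbols with a Sobolev condition away from finitely many curves in \cite{CHL}. On the other hand, the two-variable Marcinkiewicz condition does not imply bilinear boundedness \cite{GK}.

\mb In \cite{B}, F. Bernicot bounded the square function $(\sum_I|T_{{\bf 1}_I}(f,g)|^2)^{1/2}$ for equally spaced intervals of equal length. He asked about arbitrary disjoint intervals, and the application he had in view was a bilinear version of \cite{CRS}. Recently he obtained the bound $N^\epsilon$ for $N$ arbitrary intervals with \emph{smooth} cutoffs \cite{B2}. The multiplier problem is the following.

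\mb{\bf Question :} How much variation can $m$ have if $T_m$ is to be bounded?

\mb Let $M$ be the Hardy-Littlewood maximal operator and $M_tf:=(M|f|^t)^{1/t}$. We write $\|m\|_*$ for the best constant in
$$|\Lambda_m(f_1,f_2,f_3)|\leq\|m\|_*\int_\R M_2f_1\,M_2f_2\,M_2f_3,\qquad f_j\in{\mathcal S}(\R).$$
If $\|m\|_*$ is finite, then $T_m$ maps $L^p\times L^q$ into $L^r$ whenever $\frac1r=\frac1p+\frac1q$ and $2<p,q,r'\leq\infty$.

\begin{thm}\label{thm:CRS}
For $1\leq s<2$ we have $\|m\|_*\lesssim_s\sup_\Delta\|m\|_{V_s(\Delta)}$. For $s=2$ there is a symbol of bounded $2$-variation on the whole line for which $T_m$ is unbounded.
\end{thm}

\mb This follows from our main estimate.

\begin{thm}\label{thm:step}
Let $|m|\leq1$ and $N\geq1$.
\begin{itemize}
\item[(a)] If $m$ is a step function with at most $N$ jumps, then $\|m\|_*\lesssim\sqrt N$. This is optimal.
\item[(b)] If $m$ is a step function with at most $N$ jumps in each dyadic block, then $\|m\|_*\lesssim\sqrt N\log^2(2N)$.
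\end{itemize}
\end{thm}

\mb Since (a) has no loss, it yields an exact endpoint condition. Let $\delta_n(m)$ be the distance in $L^\infty$ from $m$ to the step functions with at most $n$ jumps. Put $I_n:=\big[\sqrt{n-1/2},\sqrt{n+1/2}\,\big)$ for $n\geq1$.

\begin{thm}\label{thm:rate}
For every bounded $m$,
$$\|m\|_*\lesssim\|m\|_\infty+\sum_{n\geq1}\frac{\delta_n(m)}{\sqrt n}.$$
Conversely, let $e_n\geq0$ be nonincreasing with $\sum_ne_n/\sqrt n=\infty$. Then $m:=\sum_n(-1)^ne_n{\bf 1}_{I_n}$ satisfies $\delta_n(m)\leq e_n$, and $T_m$ is unbounded from $L^p\times L^q$ to $L^r$ for all $p,q,r\in[1,\infty]$ with $\frac1r=\frac1p+\frac1q$.
\end{thm}

\begin{cor}\label{cor}
For every collection of disjoint intervals $I$ and every $t>0$,
$$t\,\#\{I:\ |\Lambda_{{\bf 1}_I}(f_1,f_2,f_3)|>t\}^{1/2}\lesssim\int_\R M_2f_1\,M_2f_2\,M_2f_3.$$
However, the square function of the intervals $I_n$ is unbounded for all the exponents of Theorem \ref{thm:rate}.
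\end{cor}

\begin{rem}
So the route through the square function proposed in \cite{B} is closed, but the multiplier theorem it aimed at is true. We work only in the local $L^2$ range, and we do not know whether the logarithm in (b) is needed.
\end{rem}

\mb The proof separates the tiles at the threshold $N^{-1/2}$. Above it, one tree is tested against all the jumps at once, at a cost which does not grow with their number (up to a logarithm in case (b)). Below it, the jumps are taken one at a time, or one lacunary sequence at a time, and each costs about $N^{-1/2}$.

The selection of trees and the $TT^*$ argument come from \cite{LT,MTT}. Our narrow trees play the role of the rows and columns of \cite{BB,B2}. Sizes which sum over several strips were introduced in \cite{B}. Domination by maximal functions follows \cite{CDO}, the approximation by step functions is that of \cite{CRS}, and testing on quadratic phases goes back to \cite{F}.

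\mb Section \ref{s1} reduces Theorem \ref{thm:step} to a local estimate for model sums. Section \ref{s2} studies these sums, proves (a), and deduces Theorem \ref{thm:rate} and Corollary \ref{cor}. Section \ref{s3} treats lacunary families of jumps, and proves (b) and Theorem \ref{thm:CRS}.

\section{Reduction to model sums.}\label{s1}

Let $E$ be the set of jumps of $m$. We may assume that $E\neq\emptyset$, and in case (b) we add the origin to $E$. Fix $L:=1000$.

The maximal dyadic intervals $\omega$ with $\dist(\omega,E)\geq L|\omega|$ partition $\R\setminus E$. In case (b), we call $\omega$ \emph{central} if $\dist(\omega,0)\leq3000L|\omega|$, and we then put $a_\omega:=0$. For every other $\omega$, let $a_\omega$ be a point of $E$ nearest to $\omega$. Choose an integer $\beta$ such that
$$d_\omega:=a_\omega+\beta|\omega|$$
lies in the closure of $\omega$. Then $L\leq|\beta|\lesssim1$ and
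\begin{equation}\label{whitney}
L|\omega|\leq\dist(d_\omega,E)\leq3L|\omega|.
\end{equation}
If $\omega$ is not central, then $|\beta|\leq3L$, and in case (b) also $|a_\omega|\geq2000L|\omega|$.

We use the coordinates $\eta=(\xi_1+\xi_2)/2$ and $d=\xi_1-\xi_2$. With $\xi_3=-\xi_1-\xi_2$ we have
$$\xi_j=\alpha_j(\eta+c_jd),\qquad\alpha=(1,1,-2),\qquad c=(\tfrac12,-\tfrac12,0).$$
Put $b_{ij}:=c_i-c_j$, so that $\frac12\leq|b_{ij}|\leq1$ for $i\neq j$. For an interval $J$, let $\chi_J(x):=(1+\dist(x,J)/|J|)^{-1}$.

\begin{df}
A \emph{tri-tile} is a triple $P=(J,\eta,\omega)$, where $\omega$ is as above, $\eta\in|\omega|\Z$, and $J$ is a dyadic interval of length $|\omega|^{-1}$. Its \emph{endpoint} is $a:=a_\omega$, and its frequencies are $\nu_j:=\eta+c_jd_\omega$. A \emph{$j$-th packet} of $P$ is a function $\phi$ with
$$\mathrm{supp}\,\widehat\phi\subset\alpha_j\big(\nu_j+[-3,3]|\omega|\big),\qquad|\phi|\leq|J|^{-1}\chi_J^{100}.$$
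Let $F_j(P)$ be the supremum of $|\langle f_j,\phi\rangle|$ over these packets. For a collection $\OP$ of tri-tiles, put
$$\Lambda(\OP):=\sum_{P\in\OP}|J|\,F_1(P)F_2(P)F_3(P).$$
\end{df}

\noindent The letters $J,\omega,a,\dots$ always refer to $P$, and primed letters to $P'$.

Take a smooth partition of unity in $d$ subordinate to the intervals $2\omega$. For each $\omega$, take a second one in the first coordinate, subordinate to the intervals $\eta+[-1,1]|\omega|$. This cuts the symbol into smooth bumps indexed by $(\eta,\omega)$. On such a bump, $|\xi_j/\alpha_j-\nu_j|\leq2|\omega|$. Its contribution to $\Lambda_m$ is therefore
$$\int_{\R^2}k(z)\int_\R g_1(x-z_1)\,g_2(x-z_2)\,g_3(x)\,dx\,dz,\qquad|k(z)|\lesssim|\omega|^2(1+|\omega||z|)^{-300},$$
where $g_j$ is a smooth projection of $f_j$ on $\alpha_j(\nu_j+[-3,3]|\omega|)$. For $x\in J$ we have $|g_j(x-z_j)|\lesssim(1+|\omega||z_j|)^{100}F_j(J,\eta,\omega)$. Hence $|\Lambda_m|\lesssim\sup\Lambda(\OP)$, the supremum being over finite collections.

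After splitting into boundedly many classes, we assume from now on that \emph{$\beta$ is fixed and that two different lengths $|J|$ have ratio at least $2|\beta|$}. Put
$$A_I(f)^2:=\frac1{|I|}\int|f|^2\chi_I^{12}.$$

\begin{prop}\label{prop:local}
Let $\OP$ be finite and let $I_0$ be dyadic. Assume that $J\subset I_0$ and $A_J(f_j)\leq1$ for all $P\in\OP$ and all $j$. Then $\Lambda(\OP)\lesssim\sqrt N|I_0|$ in case (a), and $\Lambda(\OP)\lesssim\sqrt N\log^2(2N)|I_0|$ in case (b).
\end{prop}

This implies the upper bounds in Theorem \ref{thm:step}. Indeed, group the tri-tiles according to the integers $n_j$ with $2^{n_j-1}<A_J(f_j)\leq2^{n_j}$. Apply the proposition on each maximal interval $J$ of each group. Since $A_J(f)\lesssim\inf_JM_2f$, it remains to note that
$$\sum_{n_1,n_2,n_3}2^{n_1+n_2+n_3}\big|\{x:\ M_2f_j(x)\gtrsim2^{n_j}\text{ for }j=1,2,3\}\big|\lesssim\int\prod_jM_2f_j.$$

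We will use Plancherel's theorem in the following local form. Let
$$\rho_I(x):=\Big(1+\frac{(x-c(I))^2}{|I|^2}\Big)^3\simeq\chi_I(x)^{-6},$$
where $c(I)$ is the center of $I$. Since $\rho_I$ is a polynomial, multiplication by $\rho_I$ does not enlarge Fourier supports.

\begin{lem}\label{lem:bessel}
Let $(\phi_P)$ be a family with $J\subset I$ and $|\phi_P|\lesssim|J|^{-1}\chi_J^{50}$. Suppose that it is divided into groups. In each group, the intervals $J$ have the same length, each of them occurs $O(1)$ times, and the Fourier supports lie in one set $W$. If the sets $W$ have overlap at most $\Theta$, then
$$\sum_P|J|\,|\langle f,\phi_P\rangle|^2\lesssim\Theta\,|I|\,A_I(f)^2.$$
\end{lem}

\dem Write $\langle f,\phi_P\rangle=\langle g,\rho_I\phi_P\rangle$ with $g=f/\rho_I$. We have $|\rho_I\phi_P|\lesssim|J|^{-1}\chi_J^{44}$. By Schur's test, one group contributes $O(\int_W|\widehat g|^2)$. Now sum over the groups. \findem

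\section{Study of the model sums.}\label{s2}

We keep the assumptions of Proposition \ref{prop:local}. Let $\mathcal J$ be the set of intervals $J$ of the tri-tiles in the initial collection.

\subsection{Trees and sizes.}

For a tri-tile $P$, put $w_j:=\eta+c_ja$ and $y_{ij}:=w_j+c_i\beta|\omega|$. Then
\begin{equation}\label{shift}
\nu_i=y_{ij}+b_{ij}a,\qquad\nu_i=\nu_j+b_{ij}d_\omega,\qquad y_{jj}=\nu_j.
\end{equation}

\begin{df}
For $I\in\mathcal J$ and $\theta\in\R$, the \emph{$j$-tree} with top $(I,\theta)$ is
$$\T_j(I,\theta):=\{P:\ J\subset I,\ |w_j-\theta|\leq|\beta||\omega|\}.$$
A tri-tile of this tree is \emph{$i$-lacunary} if $|y_{ij}-\theta|\geq100|\omega|$. The \emph{narrow $(i,j)$-tree} with the same top is $\{P:\ J\subset I,\ |y_{ij}-\theta|\leq100|\omega|\}$. It is contained in $\T_j(I,\theta)$.
\end{df}

A tree contains tri-tiles with all possible endpoints, but only $O(1)$ for given $J$ and $a$. In a tree we have $|y_{ij}-\theta|\leq2|\beta||\omega|$. Since $|y_{ij}-y_{lj}|\geq500|\omega|$ for $i\neq l$, each tri-tile is lacunary for at least two indices.

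\begin{df}
A set of tri-tiles is \emph{$(i,j)$-admissible} if no two of them have both the same interval $J$ and the same \emph{shift} $b_{ij}a$. We let $\hgt_{ij}(\OP)$ be the least $\lambda$ such that
$$\sum_{P\in\OS,\ J=I}F_i(P)^2\leq\lambda^2$$
for all tops $(I,\theta)$ and all $(i,j)$-admissible $\OS\subset\OP\cap\T_j(I,\theta)$. We let $\size_{ij}(\OP)$ be the least $\lambda$ for which, in addition,
$$\sum_{P\in\OS,\ P\ i\text{-lacunary}}|J|\,F_i(P)^2\leq\lambda^2|I|.$$
We write $\size_i:=\size_{ii}$.
\end{df}

For $i=j$ all the shifts vanish. Thus $\hgt_{ii}=\max F_i$, and $\size_i$ is the usual size. Lemma \ref{lem:bessel}, with one group for each scale, gives $\size_i(\OP)\lesssim1$. The sizes with $i\neq j$ sum over all endpoints, and they will be selected only in Section \ref{s3}.

Among the tri-tiles with a given endpoint $a$, the trees $\T_j(I,\theta)$ and $\T_i(I,\theta+b_{ij}a)$ coincide, and so do their $i$-lacunary parts. Therefore
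\begin{equation}\label{single}
\size_{ij}(\OS)=\size_i(\OS)\quad\text{if all tri-tiles of $\OS$ have the same endpoint.}
\end{equation}

\begin{lem}[Tree estimate]\label{lem:tree}
If $\OS$ is contained in a $j$-tree, then
$$\Lambda(\OS)\lesssim\Big|\bigcup_{P\in\OS}J\Big|\ \prod_{i=1}^3\size_{ij}(\OS).$$
\end{lem}

\dem By passing to the maximal intervals of $\OS$, we may assume that their union is the top interval. Let $i,l$ be the two other indices. On the tri-tiles which are lacunary for $i$ and $l$, bound $F_j$ by its maximum and use the Cauchy-Schwarz inequality. On those which are lacunary for $j$ and $l$, use
\begin{equation}\label{CS}
\sum_J|J|\ \max F_j\ \Big(\sum F_i^2\Big)^{1/2}\Big(\sum F_l^2\Big)^{1/2},
\end{equation}
where the maximum and the inner sums are over the tri-tiles with interval $J$. Bound the sum of $F_i^2$ by the height, and apply the Cauchy-Schwarz inequality in $J$. The last case is symmetric. \findem

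\subsection{Selection of trees.}

A family of tops $(I_T,\theta_T)$ has \emph{packing constant} $D$ if $\sum_{I_T\subset I}|I_T|\leq D|I|$ for every dyadic $I$. The counting function $n=\sum_{I_T\subset I}{\bf 1}_{I_T}$ then satisfies
\begin{equation}\label{packing}
\|n\|_1\leq D|I|,\qquad\|n\|_2^2\leq2D^2|I|.
\end{equation}

A set of nonzero reals is \emph{lacunary} if, for any two distinct elements, one modulus is at least $10$ times the other. A collection of tri-tiles is \emph{lacunary} if we are in case (b), none of its intervals $\omega$ is central, and its endpoints lie in a lacunary set $A$. In that case
\begin{equation}\label{far}
(4|\beta|+6)|\omega|\leq|a|/100.
\end{equation}

\begin{lem}\label{lem:select}
Let $\lambda\lesssim1$. Suppose either that $i=j$, or that $\OP$ is lacunary and $\size_i(\OP)\leq\sigma:=c_0\lambda^4$, where $c_0$ is a small absolute constant.
\begin{itemize}
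\item[(i)] If $\hgt_{ij}(\OP)\leq\lambda$, we can remove narrow $(i,j)$-trees with packing constant $O(\lambda^{-2})$ so that the height becomes at most $\lambda/2$.
\item[(ii)] If $\size_{ij}(\OP)\leq\lambda$, we can remove $j$-trees with packing constant $O(\lambda^{-2})$ so that the size becomes at most $\lambda/2$.
\end{itemize}
\end{lem}

\dem Write $y=y_{ij}$ and $b=b_{ij}$.

\mb{\it Step 1: the algorithms.} For (i), look for an admissible set $\OS_T$ whose tri-tiles have one common interval $I_T$, whose values $y$ lie in an interval of length $|I_T|^{-1}$, and for which $\sum_{\OS_T}F_i^2>\lambda^2/(16|\beta|)$. Choose it with $I_T$ as long as possible. Let $\theta_T$ be one of its values $y$, remove the narrow tree with top $(I_T,\theta_T)$, and repeat. At the end the height is at most $\lambda/2$.

For (ii), first run this algorithm, and enlarge the narrow trees to trees. Then look for a top $(I_T,\theta_T)$ and an admissible set $\OS_T\subset\T_j(I_T,\theta_T)$ such that
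$$y-\theta_T\geq100|\omega|\ \text{ on }\OS_T,\qquad\sum_{\OS_T}|J|F_i^2>\lambda^2|I_T|/8.$$
Choose $\theta_T$ maximal, remove $\T_j(I_T,\theta_T)$, and repeat. Finally run the symmetric algorithm, with $y-\theta_T\leq-100|\omega|$ and $\theta_T$ minimal. At the end the size is at most $\lambda/2$.

We bound the packing constant of each of these runs separately. In each run, $\sum_{\OS_T}|J|F_i^2\simeq\lambda^2|I_T|$. We also have the following separation property. \emph{Let $P\in\OS_T$ and $P'\in\OS_{T'}$ satisfy $|y-y'|\leq15|\omega'|$. If $J=J'$, then $T=T'$. If $|J'|<|J|$, then $J'\cap I_T=\emptyset$.}

In the first run this is clear, because otherwise the later tri-tile would have been removed with the earlier narrow tree. Consider the second run, the third being symmetric.

If $|J'|<|J|$, the separation of scales gives $|y'-\theta_T|\leq16|\omega'|$. Hence $\theta_{T'}\leq y'-100|\omega'|<\theta_T$, and $T$ was selected first. The inclusion $J'\subset I_T$ would put $P'$ in $\T_j(I_T,\theta_T)$, which had already been removed.

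If $J=J'$ and $T$ was selected before $T'$, then $w_j'-\theta_T\leq w_j'-\theta_{T'}\leq|\beta||\omega|$. Moreover $y'>\theta_T$, so $w_j'-\theta_T\geq-|\beta||\omega|$. Again $P'$ would have been removed.

\mb{\it Step 2: equal shifts.} Consider an initial segment of a run, and let $D$ be its best packing constant. Fix $I\in\mathcal J$, keep only the tops with $I_T\subset I$, and let $n$ be their counting function. For $P\in\bigcup\OS_T$, choose an $i$-th packet $\phi_P$ such that $\gamma_P:=\langle f_i,\phi_P\rangle$ satisfies $|\gamma_P|\geq F_i(P)/2$. Put $\psi_P:=\rho_I\phi_P$ and $u:=\sum|J|\gamma_P\psi_P$. Then
\begin{equation}\label{dual}
\sum|J||\gamma_P|^2=\langle f_i/\rho_I,u\rangle\lesssim|I|^{1/2}\|u\|_2.
\end{equation}
We expand $\|u\|_2^2$ over the pairs with $|J'|\leq|J|$. We have $|\langle\psi_P,\psi_{P'}\rangle|\lesssim|J|^{-1}\chi_J(c(J'))^{10}$, and this product vanishes unless $|\nu_i-\nu_i'|\leq6|\omega'|$.

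We claim that the pairs with equal shifts contribute $O(\lambda^2\|n\|_1)$, even in absolute value. By (\ref{shift}), they satisfy $|y-y'|\leq6|\omega'|$.

First let $|J'|=|J|$. By separation and admissibility, a given $P$ interacts with at most one $P'$ over each $J'$. Schur's test gives the claim for these pairs.

Now let $|J'|<|J|$, and fix $T$ and $J$. All the relevant $P'$ satisfy $|y'-\theta_T|\leq7|\omega'|$. By separation, their distinct intervals $J'$ are pairwise disjoint and lie outside $I_T$, and those with a given $J'$ belong to one set $\OS_{T'}$. For given $J'$, equality of shifts matches the tri-tiles over $J$ and over $J'$ one to one. So $\sum|\gamma_P\gamma_{P'}|\leq\lambda^2$ by the bound on the height. The total for $T$ is at most a constant times
$$\lambda^2\sum_{J\subset I_T}\int_{\R\setminus I_T}\chi_J^{10}\lesssim\lambda^2|I_T|.$$
This proves the claim. If $i=j$ there are no other pairs, and (\ref{dual}) gives $\lambda^2\|n\|_1\lesssim|I|$, as required.

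\mb{\it Step 3: different shifts.} Let $i\neq j$. Define $X(T,T')$ as the set of $a'\in A$ such that
$$|\theta_T-\theta_{T'}+b(a-a')|\leq|a'|/100\quad\text{for some }a\in A\setminus\{a'\}.$$
This set has $O(1)$ elements. Indeed $|\theta_T-\theta_{T'}|\simeq\max(|a|,|a'|)$, which leaves $O(1)$ choices for the larger of $a,a'$. If the larger one is $a$, then $|a'|\simeq|\theta_T-\theta_{T'}+ba|$. By (\ref{far}), if $P\in\OS_T$ and $P'\in\OS_{T'}$ interact and $|J'|\leq|J|$, then $a=a'$ or $a'\in X(T,T')$.

Before forming $u$, we delete every $P'\in\OS_{T'}$ for which some $T$ satisfies $a'\in X(T,T')$ and $J'\subset3I_T$. By (\ref{single}) and (\ref{packing}), this lowers the left side of (\ref{dual}) by at most a constant times
$$\sigma^2\sum_{T,T'}|I_{T'}\cap3I_T|\lesssim\sigma^2\int n\,Mn\lesssim\sigma^2D^2|I|.$$
The pairs with $a'\notin X(T,T')$ are covered by Step 2. In the remaining pairs, $J'$ is now disjoint from $3I_T$.

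Fix $T$ and $J$, and let $v$ be the sum of $|J|\gamma_P\psi_P$ over the tri-tiles of $\OS_T$ with interval $J$. Their endpoints are distinct. By (\ref{far}), their spectra lie in lacunary intervals around $\alpha_i\theta_T$. The classical Littlewood-Paley inequality and the bound on the height give
$$\|\rho_Jv\|_4\lesssim\lambda|J|^{1/4}.$$

Fix also $T'$ and $a'\in X(T,T')$. Consider the remaining $P'\in\OS_{T'}$ with this endpoint and with $|J'|\leq|J|$, and let $Q$ run over their maximal intervals. These are disjoint subsets of $I_{T'}\setminus3I_T$. By the Cauchy-Schwarz inequality, (\ref{single}) and Lemma \ref{lem:bessel} applied to $v$,
$$\sum_{P'}|J'||\gamma_{P'}||\langle v,\psi_{P'}\rangle|\lesssim\sigma\sum_Q|Q|A_Q(v)\lesssim\sigma\int_{I_{T'}\setminus3I_T}\chi_J^5\,M_2(\rho_Jv).$$
In the last step we used $\chi_J(z)\chi_Q(z)\lesssim\chi_J(x)$ for $x\in Q$ and $z\in\R$.

Outside $3I_T$ we have $\chi_J\lesssim(|J|/|I_T|)\chi_{I_T}$. So after summing over $T'$ and $a'$, H\"older's inequality gives the bound
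$$\sigma|J|^{1/4}\Big(\int_{\R\setminus3I_T}n^{4/3}\chi_J^{20/3}\Big)^{3/4}\lesssim\sigma|J|\Big(\frac{|J|}{|I_T|}\Big)^4\inf_{I_T}M_{4/3}n.$$
The sum over $J$ and $T$ is $O(\sigma\int n\,M_{4/3}n)=O(\sigma D^2|I|)$.

Thus $\|u\|_2^2\lesssim\lambda^2\|n\|_1+\sigma D^2|I|$, and (\ref{dual}) gives $\lambda^2\|n\|_1\lesssim(1+\sigma D^2)|I|$. Taking the supremum over $I$, we find
$$D\leq C\lambda^{-2}(1+\sigma D^2)$$
for every initial segment of the run. Adding one top increases $D$ by at most $1$. If $D$ exceeded $2C\lambda^{-2}$, then at the first such moment we would have $D\lesssim\lambda^{-2}$. For small $c_0$ this gives $\sigma D^2\leq1$, which contradicts the last inequality. \findem

As a first consequence, we recover the estimate behind \cite{LT}.

\begin{lem}\label{lem:one}
If all tri-tiles of $\OP$ have the same endpoint and $\size_j(\OP)\leq\tau$ for $j=1,2,3$, then $\Lambda(\OP)\lesssim\tau|I_0|$.
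\end{lem}

\dem Apply Lemma \ref{lem:select} to the three sizes, successively for $\lambda=\tau,\tau/2,\dots$ By Lemma \ref{lem:tree} and (\ref{single}), the trees removed at the level $\lambda$ contribute $O(\lambda^3\lambda^{-2}|I_0|)$. \findem

\subsection{The tri-tiles of large size.}

Put $\tau_0:=N^{-1/2}$. Let $\Theta:=1$ in case (a) and $\Theta:=\log_2(2N)$ in case (b).

\begin{prop}\label{prop:large}
Assume that no interval $\omega$ occurring in $\OP$ is central. Then $\OP=\OP^1\cup\OP^2$, where $\Lambda(\OP^1)\lesssim\sqrt{N\Theta}\,|I_0|$ and $\size_j(\OP^2)\leq\tau_0$ for $j=1,2,3$.
\end{prop}

\dem Consider a tree $\T_j(I,\theta)$, and let $i,l$ be the two other indices. By (\ref{shift}), the $i$-th packets of a tri-tile of this tree have their spectrum in $\alpha_i(\theta+b_{ij}W_i)$, where
$$W_i:=d_\omega+\frac{\nu_j-\theta}{b_{ij}}+[-6,6]|\omega|.$$
We apply Lemma \ref{lem:bessel} with one group for each pair $(\eta,\omega)$. In the tree there are $O(1)$ values of $\eta$ for each $\omega$. Two observations will be used.
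\begin{itemize}
\item At one scale, the windows $W_i$ have bounded overlap. Hence for each $J$, the sum of $F_i^2$ over the tri-tiles of the tree with interval $J$ is $O(1)$.
\item The windows $W_i$ whose points are at distance $\simeq|\omega|$ from $E$ have bounded overlap, all scales together.
\end{itemize}

\noindent{\it Step 1: lowering the heights.} In a narrow $(j,j)$-tree we have $W_i\subset d_\omega+[-206,206]|\omega|$. By (\ref{whitney}), the second observation applies to $W_i$ and to $W_l$. Therefore any subset $\OS$ of such a tree satisfies
\begin{equation}\label{narrow}
\Lambda(\OS)\lesssim|I|\max_{\OS}F_j.
\end{equation}
Apply Lemma \ref{lem:select}(i) to each index $j$ and to dyadically decreasing $\lambda>\tau_0$. The removed tri-tiles contribute $O(\sum_{\lambda>\tau_0}\lambda\cdot\lambda^{-2}|I_0|)=O(\sqrt N|I_0|)$. From now on, $F_1,F_2,F_3\leq\tau_0$.

\mb{\it Step 2: lowering the sizes.} We now apply Lemma \ref{lem:select}(ii) in the same way. It suffices to prove that
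\begin{equation}\label{wide}
\Lambda(\OS)\lesssim\sqrt\Theta\,|I|\,\size_j(\OS)\qquad\text{for }\OS\subset\T_j(I,\theta).
\end{equation}
By (\ref{narrow}) we may assume that $\OS$ is $j$-lacunary. One checks that $|b_{ij}^{-1}-b_{lj}^{-1}|\geq1$, so the centers of $W_i$ and $W_l$ are at least $100|\omega|$ apart. Let $W_i^*$ and $W_l^*$ be the intervals with these centers and radius $20|\omega|$. They are at least $60|\omega|$ apart, and they lie within $10L|\omega|$ of $d_\omega$. By splitting $\OS$ in two and using the symmetry, we may assume that
$$\#(E\cap W_i^*)\leq\#(E\cap W_l^*)\quad\text{on }\OS.$$
In (\ref{CS}), bound the sum of $F_l^2$ by the first observation, and apply the Cauchy-Schwarz inequality in $J$. Then (\ref{wide}) follows from
\begin{equation}\label{claim}
\sum_{P\in\OS}|J|F_i(P)^2\lesssim\Theta|I|.
\end{equation}
The groups with $E\cap W_i^*=\emptyset$ satisfy (\ref{claim}) by the second observation. In the other groups, both $W_i^*$ and $W_l^*$ meet $E$.

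In case (a), there are only $O(N)$ such groups. To see this, put $E_k=E$ for very negative $k$, and let $E_k$ be a maximal $2^k$-separated subset of $E_{k-1}$. Every point of $E$ is within $2^{k+1}$ of $E_k$. If $|\omega|=2^k$, the group produces two distinct points of $E_k$ within $O(2^k)$ of $\omega$. One of them is not in $E_{k+h}$, for a fixed integer $h$. Each point of $E$ leaves the sets $E_k$ at most once, so it is obtained in this way from $O(1)$ groups. Each group contributes at most $\tau_0^2|I|=|I|/N$, and (\ref{claim}) follows.

In case (b), let $z\in W_i$, and let $\kappa(t)$ be the number of points of $E$ within $t$ of $z$. Then
$$\max\big(2,\,2\kappa(14|\omega|)\big)\leq\kappa(20L|\omega|)\lesssim N.$$
The upper bound holds because $\omega$ is not central. For fixed $z$, these inequalities are possible for only $O(\log2N)$ dyadic values of $|\omega|$. So the windows have overlap $O(\Theta)$, and Lemma \ref{lem:bessel} gives (\ref{claim}). \findem

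\subsection{Finitely many jumps.}

\noindent{\bf Proof of Proposition \ref{prop:local} in case (a).} Apply Proposition \ref{prop:large}, and split $\OP^2$ according to the endpoints. By Lemma \ref{lem:one}, $\Lambda(\OP^2)\lesssim N\tau_0|I_0|=\sqrt N|I_0|$. \findem

This proves the upper bound in Theorem \ref{thm:step}(a). To obtain the estimate of Theorem \ref{thm:rate}, we may assume that its right side is finite. Take step functions $m_k$, $k\geq0$, with at most $2^k$ jumps and
$$\|m-m_k\|_\infty\leq\delta_{2^k}(m)+2^{-k}\|m\|_\infty.$$
Then $m=m_0+\sum_k(m_{k+1}-m_k)$ in $L^\infty$. Hence $\|m\|_*\lesssim\|m\|_\infty+\sum_k2^{k/2}\delta_{2^k}(m)$, which is the desired bound since $\delta_n(m)$ is nonincreasing.

For the inequality of Corollary \ref{cor}, take any $N$ intervals with $|\Lambda_{{\bf 1}_I}|>t$. With suitable unimodular $\epsilon_I$, the symbol $m=\sum\epsilon_I{\bf 1}_I$ satisfies $\Lambda_m\geq Nt$ and $\|m\|_*\lesssim\sqrt N$.

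\subsection{Necessity of the conditions.}\label{nec}

Let $m=\sum_n(-1)^ne_n{\bf 1}_{I_n}$ with $e_n\geq0$ nonincreasing. The sum of the first $n-1$ terms has at most $n$ jumps, so $\delta_n(m)\leq e_n$. For small $\epsilon>0$, take
$$\widehat{f_1}(\xi)=\widehat{f_2}(\xi)=e^{-2\pi(\epsilon+i)\xi^2},\qquad\widehat{f_3}(\xi)=e^{-\pi(\epsilon-i)\xi^2}.$$
These Gaussians satisfy $\|f_j\|_p\simeq\epsilon^{-1/(2p)}$. So the product $\|f_1\|_p\|f_2\|_q\|f_3\|_{r'}$ is comparable to $\epsilon^{-1/2}$. Integrating first in $\xi_1+\xi_2$, we find
$$\Lambda_m(f_1,f_2,f_3)=\frac1{2\sqrt{2\epsilon}}\int m(t)\,e^{-\pi\epsilon t^2}e^{-\pi it^2}dt.$$
The function $\cos(\pi t^2)$ has the sign $(-1)^n$ on $I_n$. We take real parts and let $\epsilon\to0$. By monotone convergence,
$$\|T_m\|_{L^p\times L^q\to L^r}\gtrsim\sum_ne_n\int_{I_n}|\cos(\pi t^2)|\,dt\simeq\sum_n\frac{e_n}{\sqrt n}.$$
This completes the proof of Theorem \ref{thm:rate}. The choice $e_n={\bf 1}_{n<N}$ shows that Theorem \ref{thm:step}(a) is optimal.

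Finally, take $e_n=(\sqrt n\log(n+1))^{-1}$. Then $T_m$ is unbounded, while $\sum e_n^2<\infty$. Thus $m$ has bounded $2$-variation on $\R$, which gives the negative part of Theorem \ref{thm:CRS}. Moreover $|T_m(f,g)|\lesssim(\sum_n|T_{{\bf 1}_{I_n}}(f,g)|^2)^{1/2}$, which gives the negative part of Corollary \ref{cor}.

\section{Infinitely many jumps.}\label{s3}

\subsection{Lacunary collections.}

We need a substitute for Lemma \ref{lem:one} in which the single endpoint becomes a lacunary set.

\begin{prop}\label{prop:lac}
If $\OP$ is lacunary and $\size_j(\OP)\leq\tau\leq1$ for $j=1,2,3$, then $\Lambda(\OP)\lesssim\tau\log^2(2/\tau)|I_0|$.
\end{prop}

We start with a counting lemma. Its proof is the familiar argument which charges the smaller of two merging sets.

\begin{lem}\label{lem:count}
Let $A$ be lacunary and $\frac12\leq|b|\leq1$. For $a\in A$, partition $\R$ into intervals $\mu$ of length $|a|/100$. Given $n$ points of $\R$, with multiplicity, let $\kappa(B)$ be the number of them in a set $B$. Then
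$$\sum_{a\in A}\sum_\mu\min\big(\kappa(3\mu),\kappa(3\mu+ba)\big)\lesssim n\log(2+n).$$
\end{lem}

\dem If $\kappa(5\mu)\leq\kappa(5\mu+ba)$, charge the term $(a,\mu)$ to the points of $3\mu$, one unit each. Otherwise charge it to the points of $3\mu+ba$. The intervals $5\mu$ and $5\mu+ba$ are disjoint, so a charged point $\theta$ satisfies
$$\kappa\big([\theta-2|a|,\theta+2|a|]\big)\geq2\,\kappa\big([\theta-|a|/100,\theta+|a|/100]\big)\geq2.$$
Since $A$ is lacunary, this happens for $O(\log(2+n))$ values of $a$. For each of them, $\theta$ is charged $O(1)$ times. \findem

\noindent{\bf Proof of Proposition \ref{prop:lac}.} We apply Lemma \ref{lem:select} to the three sizes at the levels $\tau,\tau/2,\dots$ and sum. So it is enough to prove the estimate when, in addition, $\OP$ is covered by a family $\mathcal F$ of $j$-trees with packing constant $O(\tau^{-2})$. Let $i,l$ be the two other indices.

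\mb{\it Step 1: moderately small sizes.} Apply Lemma \ref{lem:select} to $\size_i$ and $\size_l$ at the levels $\lambda=\tau,\tau/2,\dots$, until both are at most $c_0\tau^4$. There are $O(\log(2/\tau))$ levels. Let $\OP_\lambda$ be the part removed at the level $\lambda$ for one of the two indices, say $i$. It is covered by a family $\mathcal F'$ of $i$-trees with packing constant $O(\lambda^{-2})$. The product of its three sizes is at most $\tau\lambda^2$. We claim that
\begin{equation}\label{moderate}
\Lambda(\OP_\lambda)\lesssim\tau\log(2/\tau)|I_0|.
\end{equation}

Put $b=b_{ij}$. A tri-tile $P\in\OP_\lambda$ belongs to some $T\in\mathcal F$ and to some $T'\in\mathcal F'$. Let $\mu$ be the interval of the partition associated to $a$ which contains $w_j$. Since $w_i=w_j+ba$, (\ref{far}) gives $\theta_T\in3\mu$ and $\theta_{T'}\in3\mu+ba$. Compare the two numbers
$$\#\{U\in\mathcal F:\ I_U\supset J,\ \theta_U\in3\mu\},\qquad\#\{U\in\mathcal F':\ I_U\supset J,\ \theta_U\in3\mu+ba\}.$$
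Assign $P$ to $(T,a,\mu)$ if the first one is not larger, and to $(T',a,\mu)$ otherwise.

The tri-tiles assigned to a triple $(U,a,\mu)$ lie in one tree and have one endpoint. By Lemma \ref{lem:tree} and (\ref{single}), they contribute $O(\tau\lambda^2|G_{U,a,\mu}|)$, where $G_{U,a,\mu}$ is the union of their intervals.

Fix $x$. Consider the $n(x)$ points $\theta_U$, where $U$ runs over the trees of both families with $x\in I_U$, and let $\kappa_x$ count these points. For fixed $(a,\mu)$, the number of $U\in\mathcal F$ with $x\in G_{U,a,\mu}$ is at most $\min(\kappa_x(3\mu),\kappa_x(3\mu+ba))$. Indeed, take the smallest $J\ni x$ among the tri-tiles assigned to these triples. All the intervals $I_U$ in question contain $J$, and the assignment rule for $J$ gives the bound. The same holds for $\mathcal F'$. So Lemma \ref{lem:count} gives
$$\Lambda(\OP_\lambda)\lesssim\tau\lambda^2\int n\log(2+n)\lesssim\tau\lambda^2\int\big(n\log(2/\lambda)+\lambda^2n^2\big).$$
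Now (\ref{packing}) and $\tau^4\lesssim\lambda\leq\tau$ yield (\ref{moderate}). The total for this step is $O(\tau\log^2(2/\tau)|I_0|)$.

\mb{\it Step 2: very small sizes.} What remains has $\size_i,\size_l\leq c_0\tau^4$. There may be arbitrarily many further levels, so we now use the sizes which sum over all endpoints.

We first note that $\size_{ij},\size_{lj}\lesssim1$. Indeed, in a tree $\T_j(I,\theta)$, the $i$-th packets with endpoint $a$ have their spectrum in $\alpha_i(\theta+b_{ij}a+[-1,1]|a|/100)$. These intervals are disjoint for different $a$. For fixed $a$, the spectra of the $i$-lacunary tri-tiles lie in intervals, one or two per scale, of bounded overlap. So Lemma \ref{lem:bessel} bounds both the height and the size.

For $\lambda\geq\tau$ we have $c_0\tau^4\leq c_0\lambda^4$. We can therefore apply Lemma \ref{lem:select} to $\size_{ij}$ and $\size_{lj}$ at dyadically decreasing levels $\lambda$, until both are at most $\tau$. By Lemma \ref{lem:tree}, each of these $O(\log(2/\tau))$ levels contributes $O(\tau\lambda^2\lambda^{-2}|I_0|)$. The rest is still covered by $\mathcal F$. By the same lemma, it contributes $O(\tau^3\tau^{-2}|I_0|)$. \findem

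\subsection{Proof of Theorem \ref{thm:CRS}.}

\noindent{\bf Proof of Proposition \ref{prop:local} in case (b).} The tri-tiles with central $\omega$ all have the endpoint $0$. By Lemma \ref{lem:one}, they contribute $O(|I_0|)$. Apply Proposition \ref{prop:large} to the others. The set $E\setminus\{0\}$ is a union of $O(N)$ lacunary sets, so $\OP^2$ is a union of $O(N)$ lacunary collections. Proposition \ref{prop:lac} gives
$$\Lambda(\OP^2)\lesssim N\tau_0\log^2(2/\tau_0)|I_0|\lesssim\sqrt N\log^2(2N)|I_0|.$$
This completes the proof of Theorem \ref{thm:step}. \findem

\noindent{\bf Proof of Theorem \ref{thm:CRS}.} The case $s=2$ was settled in Subsection \ref{nec}. Let $s<2$ and $\sup_\Delta\|m\|_{V_s(\Delta)}\leq1$. On a block $\Delta$, let $v(t)$ be the $s$-th power of the $s$-variation of $m$ on $\Delta\cap(-\infty,t]$. Then $v$ is nondecreasing, $0\leq v\leq1$, and
$$|m(t')-m(t)|^s\leq v(t')-v(t)\qquad\text{for }t<t'.$$
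The sets $\{h2^{-k}\leq v<(h+1)2^{-k}\}$, $0\leq h\leq2^k$, are intervals. On each of them, replace $m$ by one of its values. We obtain a step function $m_k$ with $O(2^k)$ jumps in each block and $\|m-m_k\|_\infty\leq2^{-k/s}$. By Theorem \ref{thm:step}(b),
$$\|m\|_*\leq\|m_0\|_*+\sum_{k\geq0}\|m_{k+1}-m_k\|_*\lesssim\sum_{k\geq0}(k+1)^2\,2^{k/2-k/s}<\infty.$$
\findem

\begin{rem}
The symbol was used only to obtain smooth bumps in Section \ref{s1}. So Theorem \ref{thm:step} also holds for symbols $m(\xi_1,\xi_2)$ with $|\partial^\gamma m|\lesssim\dist(\xi_1-\xi_2,E)^{-|\gamma|}$ for sufficiently many $\gamma$. Here $E$ is any set of $N$ points in case (a). In case (b), it consists of the origin and at most $N$ points in each dyadic block.
\end{rem}

\mb Three questions are left open. Can the logarithm be removed from Theorem \ref{thm:step}(b)? Can the dyadic blocks be replaced by a lacunary partition of higher order? For a given $s<2$, what is the full range of exponents in Theorem \ref{thm:CRS}?

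\begin{thebibliography}{99}

\bibitem{BB} C. Benea and F. Bernicot, A bilinear Rubio de Francia inequality for arbitrary squares, \emph{Forum Math. Sigma} 4 (2016).

\bibitem{B} F. Bernicot, $L^p$ estimates for non smooth bilinear Littlewood-Paley square functions on $\R$, \emph{Math. Ann.} 351 (2011), 1--49; arXiv:0811.2854.

\bibitem{B2} F. Bernicot, On the boundedness for the bilinear quadratic functional given by arbitrary strips, arXiv:2606.22134.

\bibitem{CHL} J. Chen, M. Hsu and F. Y.-H. Lin, A sharp H\"ormander condition for bilinear Fourier multipliers with Lipschitz singularities, arXiv:2403.04721.

\bibitem{CRS} R. Coifman, J.L. Rubio de Francia and S. Semmes, Multiplicateurs de Fourier de $L^p(\R)$ et estimations quadratiques, \emph{C. R. Acad. Sci. Paris} 306 (1988), 351--354.

\bibitem{CDO} A. Culiuc, F. Di Plinio and Y. Ou, Domination of multilinear singular integrals by positive sparse forms, \emph{J. London Math. Soc.} 98 (2018), 369--392.

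\bibitem{F} C. Fefferman, On the divergence of multiple Fourier series, \emph{Bull. Amer. Math. Soc.} 77 (1971), 191--195.

\bibitem{GN} J. Gilbert and A. Nahmod, Bilinear operators with non-smooth symbol, I, \emph{J. Fourier Anal. Appl.} 7 (2001), 435--467.

\bibitem{GK} L. Grafakos and N. Kalton, The Marcinkiewicz multiplier condition for bilinear operators, \emph{Studia Math.} 146 (2001), 115--156.

\bibitem{LT} M. Lacey and C. Thiele, $L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$, \emph{Ann. of Math.} 146 (1997), 693--724.

\bibitem{MTT} C. Muscalu, T. Tao and C. Thiele, Multi-linear operators given by singular multipliers, \emph{J. Amer. Math. Soc.} 15 (2002), 469--496.

\bibitem{RF} J.L. Rubio de Francia, A Littlewood-Paley inequality for arbitrary intervals, \emph{Rev. Mat. Iberoamericana} 1 (1985), no. 2, 1--14.

\end{thebibliography}

\end{document}
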